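\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\check{\mathcal N}}
\newcommand{\tube}[2]{{]#1[}_{#2}}

\title{The strong fibration theorem over general adic spaces, and its global form}
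\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Stum proved the strong fibration theorem for locally noetherian formal schemes, after pullback to an analytic space locally of noetherian type. We show that, once the formal schemes are completed, the adic space need not be analytic and either one of the two noetherian hypotheses suffices. For arbitrary formal schemes, the analytic spaces over which the theorem holds are exactly those that satisfy an identity principle, and some perfectoid spaces do not. We also prove a global form: over an affine scheme with proper closure in a noetherian formal scheme, the fibration is the open unit ball of a vector bundle, and it is classified by its conormal module.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{State of the art}

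To compute the rigid cohomology of a variety $X$, one chooses an embedding of $X$ into a formal scheme. Two choices are compared by Berthelot's strong fibration theorem (\cite[1.3.5, 1.3.7]{Ber}, see also \cite{LS07}): on strict neighborhoods of the tubes, a proper smooth change of embedding is locally a product with an open polydisc. Berthelot works over a complete non-archimedean field. His isomorphism is global when suitable coordinates, defined along a compactification of $X$, are given in advance. There is a version for Berkovich spaces in \cite{LS11}, and one over the bounded disc in \cite{LP}.

The most general form that we know is due to Le Stum \cite[\S5.5]{LS17}. It needs no base field, but the formal schemes are locally noetherian, the adic spaces are analytic and locally of noetherian type, and the conclusion is local. In the sequel \cite{LS22}, he points out that the overconvergent site can be defined without noetherian hypotheses, but chooses to keep them. The recent stacks of D'Addezio \cite{DA} and Qin \cite{Qin} go in another direction: they describe $p$-adic cohomology without choosing an embedding. Here we ask which of Le Stum's hypotheses are really needed, and when the fibration is global.

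\subsection*{The main results}

A \emph{pair} $(U,P)$ consists of a quasi-compact quasi-separated adic formal scheme $P$, having an ideal of definition of finite type, and a quasi-compact open formal subscheme $U$. An embedding of $X$ into a noetherian formal scheme gives a pair by completion along the closure of $X$. A morphism of pairs $v\colon(U',P')\to(U,P)$ is a \emph{smooth thickening} if it is proper on subschemes of definition and if $U'\to U$ is locally formally smooth and identifies a subscheme of definition $X'$ of $U'$ with a subscheme of definition $X$ of $U$.

Let $V\to P^{\ad}$ be any adic space over $P$. We say that $v$ is a \emph{local fibration over $V$} if, locally on $V$, the pullback $P'_V$ and the open polydisc $\mathbb D^{n-}_V$ are isomorphic on neighborhoods of the tubes (definition \ref{locfib}). In these terms, Le Stum's theorem says that a smooth thickening is a local fibration when $P$ is noetherian \emph{and} $V$ is locally of noetherian type \emph{and} $V$ is analytic.

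We say that $V$ satisfies the \emph{identity principle} if, roughly, functions that vanish near the maximal vertical generalization of a point also vanish near the point (definition \ref{IP}).

\begin{main}\label{A}
A smooth thickening $v\colon(U',P')\to(U,P)$ is a local fibration over an adic space $V$, analytic or not, in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is noetherian;
\item[(b)] $V$ satisfies the identity principle, for example $V$ is locally of noetherian type or locally strongly noetherian;
\item[(c)] $P'$ is a completion of a flat and locally finitely presented formal $P$-scheme.
\end{enumerate}
\end{main}

One would like to have no condition at all. This is impossible, and condition (b) is the exact one on the analytic side.

\begin{main}\label{B}
\begin{enumerate}
\item An analytic space $V$ satisfies the identity principle if and only if every smooth thickening of any pair $(U,P)$ is a local fibration over every open subspace of $V$ endowed with a morphism to $P^{\ad}$. There are affinoid perfectoid spaces for which this fails.
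\item Let $v$ be a morphism of noetherian pairs with $v_{\red}$ of finite type, $U'$ dense in $P'$ and $U'_{\red}\simeq U_{\red}$. Then $v$ is a local fibration over all analytic spaces of noetherian type if and only if it is a smooth thickening.
\end{enumerate}
\end{main}

The last result removes the localization. It holds over $P^{\ad}$ itself, hence over every $V$, and $P$ is not assumed to be affine.

\begin{main}\label{C}
Let $(U,P)$ be a noetherian pair such that $X=U_{\red}$ is affine and its closure is proper over some noetherian ring. On neighborhoods of the tubes, every smooth thickening of $(U,P)$ is globally isomorphic to the open unit ball of a vector bundle, and to $\mathbb D^{n-}$ if its conormal module is free of rank $n$. The conormal module induces a bijection between isomorphism classes of germs of smooth thickenings and isomorphism classes of vector bundles on $X$.
\end{main}

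Neither of the two conditions on $X$ can be dropped (example \ref{noglobal}). We do not address the global question for non-noetherian $P$.

\subsection*{Content}

In section 1, we attach a germ to each pair and show that three operations leave it unchanged. In section 2, we use them to turn any smooth thickening, locally, into a closed formal subscheme of an open polydisc, whose equations vanish over $U$. Section 3 introduces the identity principle, which forces such equations to vanish near the tube. Section 4 produces global overconvergent functions. The three theorems are proved in section 5.

Several ideas are borrowed. The reduction by blowing up follows Berthelot and Le Stum and rests on Raynaud and Gruson \cite{RG}. Our dilatations are modelled on those of N\'eron's smoothening \cite[chapter 3]{BLR}, and the exponents $c$ and $2c$ of section 2 are those of the Tougeron--Elkik form of Hensel's lemma \cite{Elk}. Section 4 combines Goodman's ample divisors at infinity \cite{Goo} with Grothendieck's way of lifting sections to a formal scheme \cite[III, 5.2]{EGA}.

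\subsection*{Notations/conventions}

\begin{enumerate}
\item Adic rings are complete, and ideals of definition are always finitely generated. Formal schemes are locally formal spectra of adic rings. We write $A\langle1/g\rangle$ for the completion of $A[1/g]$, and $\mathbb A^{n-}_P$ for the formal scheme given locally by $A[[t_1,\dots,t_n]]$ with the $(I,t)$-adic topology.
\item We use Nakayama's lemma in two forms. If $K$ is an ideal of definition and $K=L+K^2$, then $K=L$. An adic homomorphism which is surjective modulo an ideal of definition of its source is surjective.
\item Adic spaces are those of Huber \cite{Hub}, with no finiteness condition, and valuations are written multiplicatively. The maximal vertical generalization of a point $x$ is denoted by $[x]$. It has the same support as $x$. It has height one if $x$ is analytic and is trivial otherwise.
\item Fibered products of adic spaces are taken in sheaves on the category of adic spaces, so that representability is never an issue. A function \emph{vanishes} on a sheaf $W$ if its pullback along every $T\to W$ is the zero section of $\cO_T$. The notation $(B,B^+)$ always stands for the complete pair of an affinoid adic space.
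\end{enumerate}

\section{Germs}

We first define the neighborhoods with which we work, and then describe three ways of changing a pair without changing them.

\subsection{Tubes}

For a formal scheme $P$, let $P^{\ad}$ be the sheaf $T\mapsto\mathrm{Hom}((T,\cO_T^+),P)$. Thus $(\Spf A)^{\ad}(T)$ is the set of continuous homomorphisms $A\to\cO^+(T)$. On noetherian formal schemes this is Huber's fully faithful functor to adic spaces \cite[\S4]{Hub}. Given $V\to P^{\ad}$ and $Q\to P$, we set
\[
Q_V:=Q^{\ad}\times_{P^{\ad}}V,\qquad \mathbb D^{n-}_V:=(\mathbb A^{n-}_P)_V .
\]
When $V$ is analytic and $V\to P^{\ad}$ is given locally by homomorphisms with bounded image, $\mathbb D^{n-}_V$ is the usual open polydisc.\footnote{Boundedness is automatic if $V\to P^{\ad}$ is adic or if $V$ is covered by uniform affinoids. It is taken for granted in \cite[\S2.2]{LS17}. We use it only to compare with usual polydiscs and tubes.} Indeed, boundedness then persists on every $T\to V$, and a continuous $A\to B^+$ with bounded image extends to $A[[t]]$ by any choice of topologically nilpotent elements.

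Let $(U,P)$ be a pair. A morphism $T\to P^{\ad}$ gives a continuous map $\mathrm{sp}\colon T\to P$. The \emph{naive tube} of $U$ is the open subset $\mathrm{sp}^{-1}(U)$, and its \emph{tube} is
\[
\tube UT:=\{x\in T:\mathrm{sp}([x])\in U\}.
\]
This is the tube of \cite[\S4.8]{LS17} when $T$ is analytic, and it contains Le Stum's tube in general.

\begin{dfn}\label{locfib}
Let $v\colon(U',P')\to(U,P)$ be a morphism of pairs, that is, a morphism $P'\to P$ sending $U'$ into $U$, and let $V\to P^{\ad}$ be an adic space.
\begin{enumerate}
\item A \emph{strict neighborhood} in $P'_V$ is an open subsheaf whose inverse image under any $T\to P'_V$ contains $\tube{U'}T$.
\item The morphism $v$ is a \emph{local fibration over $V$} if every point of $\tube UV$ has an open neighborhood $O$ with the following property: for some $n$, there is an $O$-isomorphism, preserving the tubes, between a strict neighborhood in $P'_O$ and a strict neighborhood in $\mathbb D^{n-}_O$ (relative to the pair $(\mathbb A^{n-}_U,\mathbb A^{n-}_P)$).
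\end{enumerate}
\end{dfn}

\subsection{Standard neighborhoods}

Let $(U,P)$ be a pair. Choose an ideal of definition $\cI$ and an ideal of finite type $\cG$ with zero set $P\setminus U$. For an ideal of finite type $\cJ$, denote by $|\cJ|$ the maximum of the absolute values of local generators. The \emph{standard neighborhoods} are the open subsheaves
\[
N_m=N_m(P):=\{\,|\cI|\le|\cG|^m\neq0\,\}\subset P^{\ad},\qquad m\ge1 .
\]
Since $|\cI|<1$, we have
\begin{equation}\label{strict}
|\cI|<|\cG|^b\quad\text{on }N_m\text{ when }b<m .
\end{equation}
In particular, if $P=\Spf A$ and $\cG=(g)$, every element of $g^b+I$ is invertible on $N_m$ for $m>b$.

Each $N_m$ is a strict neighborhood. Indeed, let $x\in\tube UT$, so that $|\cG|=1$ at $[x]$. If $x$ is analytic, the inequality $|\cI|<|\cG|^m$ holds at $[x]$ and hence at $x$. If not, then $|\cI|=0$ at $x$.

\begin{lem}
Let $v\colon(U',P')\to(U,P)$ be a morphism of pairs and $m\ge1$. Then $v$ sends $N_k(P')$ into $N_m(P)$ for all large $k$.
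\end{lem}

\begin{proof}
There are $a,b\ge1$ with $\cI^a\cO_{P'}\subset\cI'$ and $\cG'^b\subset\cG\cO_{P'}+\cI'$. Let $k>abm$. On $N_k(P')$, inequality \eqref{strict} gives $0\ne|\cG'|^b\le|\cG|$. Therefore $|\cI|^a\le|\cI'|\le|\cG'|^k\le|\cG|^{am}$.
\end{proof}

\begin{dfn}
The \emph{germ} $P^\dagger$ of $(U,P)$ is the pro-object $(N_m)_m$ of the category of sheaves. A morphism of pairs is a \emph{$\dagger$-isomorphism} if it induces an isomorphism of germs.
\end{dfn}

By the lemma, the germ is functorial and independent of $\cI$ and $\cG$.

\begin{lem}\label{glue}
Let $v\colon(U',P')\to(U,P)$ be a morphism of pairs.
\begin{enumerate}
\item If $v$ is a $\dagger$-isomorphism, then for large $k$ the map $N_k(P')\to P^{\ad}$ is an open immersion whose image contains a standard neighborhood.
\item Being a $\dagger$-isomorphism is local for finite coverings of $P$ by quasi-compact open subsets.
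\end{enumerate}
\end{lem}

\begin{proof}
Represent the inverse of $v$ by a map $\sigma$ defined on a standard neighborhood. Choose $l$ such that $\sigma v$ is the identity on $N_l(P')$, and then $m$ such that $\sigma(N_m)\subset N_l(P')$ and $v\sigma$ is the identity on $N_m$. Then $v$ identifies $N_l(P')\cap v^{-1}(N_m)$ with $N_m$, and the first assertion follows.

Standard neighborhoods are compatible with restriction to open subsets of $P$. Inverses are unique, so local inverses agree on the overlaps for large $m$ and can be glued.
\end{proof}

\subsection{Dilatation, completion and blowing up}

\begin{lem}\label{ext}
Let $I$ be a finitely generated ideal in a ring $A$, and $A'$ a finitely generated $A$-algebra. A homomorphism $\phi\colon A'\to B^+$ is $I$-adically continuous if its restriction to $A$ is.
\end{lem}

\begin{proof}
If $y$ is a finite family of generators, the ring $\mathbb Z[\phi(y)]$ is bounded, and $\phi(I^kA')$ lies in the additive group generated by $\phi(I^k)\,\mathbb Z[\phi(y)]$.
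\end{proof}

Let $A$ be a ring, $I=(f_1,\dots,f_r)$ an ideal, $\widehat A$ the completion, $g\in A$ and $m_1,\dots,m_r\ge0$. The corresponding \emph{dilatation} $A_1$ is the completion of the subring
\[
A[f_1/g^{m_1},\dots,f_r/g^{m_r}]\subset A[1/g]
\]
with respect to the ideal $I_1$ generated by the fractions $f_i/g^{m_i}$. The map $A/I\to A_1/I_1$ is surjective, and $\Spf A_1\to\Spf\widehat A$ is an isomorphism over $D(g)$. It is not adic in general.

\begin{lem}\label{dil}
The morphism $(D(g),\Spf A_1)\to(D(g),\Spf\widehat A)$ is a $\dagger$-isomorphism. If $m\ge\max m_i$, every point of $N_{m+1}$ lifts uniquely to $(\Spf A_1)^{\ad}$.
\end{lem}

\begin{proof}
Let $\phi\colon A\to B^+$ be a point of $N_{m+1}$. It extends uniquely to $A':=A[f_i/g^{m+1}]_i$, and this extension is $I$-adically continuous by lemma \ref{ext}. The identity
\[
\prod_{l=0}^m\frac{f_{i_l}}{g^m}=f_{i_0}\prod_{l=1}^m\frac{f_{i_l}}{g^{m+1}}
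\]
shows that $I_1^{m+1}\subset IA'$. Hence $\phi$ extends continuously to $A_1$, and uniquely so because $\phi(g)$ is invertible in $B$. This lifting sends $N_{m+k}$ into $N_k(\Spf A_1)$.
\end{proof}

\begin{lem}\label{comp}
Let $Z\subset P$ be the zero set of an ideal of finite type, with $U\subset Z$. Then the completion $(U,P^{/Z})\to(U,P)$ is a $\dagger$-isomorphism.
\end{lem}

\begin{proof}
We may assume that $P=\Spf A$, with ideals $I$, $G=(g_j)_j$ and $H$, the last one defining $Z$. There is an $a$ such that $G^aH^a\subset I$. In the dilatation defined by the fractions $f_i/g_j^a$, the ideal $H^a$ falls into the ideal of definition. Applying lemma \ref{dil} on the open part where $|g_j|=|G|$, we see that $N_{a+1}$ is contained in the subsheaf $(P^{/Z})^{\ad}$ of $P^{\ad}$. Moreover $|I+H^a|\le|G|^k$ on $N_{a+k}$.
\end{proof}

\begin{lem}\label{blow}
Let $\widetilde P\to P$ be the formal blowing up of an open ideal $\cJ$ of finite type which is trivial on $U$, and let $(U',P')\to(U,P)$ be a morphism of pairs. Then $\widetilde P^{\ad}\to P^{\ad}$ is an isomorphism over $N_1$, we have $(P'\times_P\widetilde P)^{\ad}=P'^{\ad}\times_{P^{\ad}}\widetilde P^{\ad}$, and $P'\times_P\widetilde P\to P'$ is a $\dagger$-isomorphism.
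\end{lem}

\begin{proof}
Locally $\cJ=(h_j)_j$, and the charts of $\widetilde P$ are the $I$-adic completions of the finitely generated $A$-algebras $A[h_j/h_i]_j$ (see \cite[II.1.1]{FK}). The formula for the product follows from lemma \ref{ext}. Since $\cJ$ contains a power of $\cG$, the sheaf $N_1$ is covered by its open parts $\{|\cJ|=|h_i|\ne0\}$. By the same lemma, the $i$th part lifts uniquely to the $i$th chart, which is its inverse image. Finally, $P'\times_P\widetilde P\to P'$ is adic, so its standard neighborhoods are the inverse images of those of $P'$.
\end{proof}

\section{Smooth thickenings}

In this section we describe the local structure of a smooth thickening, with no noetherian hypothesis until the last subsection.

\subsection{Definition}

\begin{dfn}
A morphism of pairs $v\colon(U',P')\to(U,P)$ is
\begin{enumerate}
\item \emph{proper} if it induces a proper morphism between subschemes of definition of $P'$ and $P$ (their choice is irrelevant);
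\item a \emph{modification} if it is proper and $U'\to U$ is an isomorphism;
\item a \emph{smooth thickening} if it is proper, $U'\to U$ is locally formally smooth, and $v$ induces an isomorphism $X'\simeq X$ between some subschemes of definition of $U'$ and $U$;
\item \emph{of flat type} if $P'$ is the completion, along an ideal of finite type, of a formal scheme $P''$ adic over $P$ which is flat and locally of finite presentation over each subscheme of definition of $P$.
\end{enumerate}
\end{dfn}

The \emph{conormal module} of a smooth thickening is the $\cO_X$-module
\[
\cN:=\cI_{X'}/(\cI_{X'}^2+\cI_X\cO_{U'}).
\]
In the noetherian case, we always take $X$ and $X'$ reduced.

\begin{xmp}
Consider a morphism $(X'\hookrightarrow P'\leftarrow V')\to(X\hookrightarrow P\leftarrow V)$ as in Le Stum's theorem, with $P$ affine, which is no restriction. As $X'$ has finitely many irreducible components, its closure is proper over that of $X$. Completion along the two closures thus gives a smooth thickening of noetherian pairs, and it replaces $V$ and $V'$ by open neighborhoods of the tubes \cite[\S4.9]{LS17}. An isomorphism of strict neighborhoods gives, through its graph, an isomorphism in the overconvergent site \cite[\S5.3]{LS17}. His theorem is therefore contained in each of the cases (a) and (b) of theorem \ref{A}.

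For non-analytic $V$, completing is essential. The morphism $\Spec\mathbb Z[i]\to\Spec\mathbb Z$ is finite, and \'etale with trivial residue extension at $(2+i)$. But every non-empty open subset of $\Spa(\mathbb Z,\mathbb Z)$ contains the trivial valuation of $\mathbb Q$, over which there is no section.
\end{xmp}

The next lemma is the usual formal fibration theorem (compare \cite[\S4.4]{LS17}). We prove it because our rings are not noetherian.

\begin{lem}\label{formal}
Let $A\to A'$ be a locally formally smooth homomorphism of adic rings inducing an isomorphism $A/I\simeq A'/I'$ for some ideals of definition. Then $\cN=I'/(I'^2+IA')$ is a finite projective $A/I$-module. If $M$ is a finite projective $A$-module and a linear map $M\to I'$ induces an isomorphism $M/IM\simeq\cN$, then $A'$ is the $(I,M)$-adic completion $S$ of $\mathrm{Sym}_A(M)$.
\end{lem}

\begin{proof}
The question is local, so we assume that $A\to A'$ is formally smooth. We have $A'/(I'^2+IA')=A/I\oplus\cN$. If $F\to\cN$ is a surjection from a finite free $A/I$-module, a lifting $A'\to A/I\oplus F$ splits it. Hence $\cN$ is projective.

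Let $K=(I,M)S$. By Nakayama's lemma, $\phi\colon S\to A'$ is adic and surjective. The map $A'\to A/I\oplus\cN=S/(K^2+IS)$ lifts step by step to a continuous $A$-homomorphism $\psi\colon A'\to S$. By Nakayama's lemma again, $\psi\phi$ induces a surjective endomorphism of each $S/K^k$. These are finite $A$-modules, so the endomorphisms are bijective. Hence $\phi$ is injective.
\end{proof}

\subsection{Reduction to the elementary case}

We use the following theorem of Raynaud and Gruson (\cite[I.5.7]{RG}, \cite[Tag 081T]{St}).
\begin{quote}
(RG) If $Y$ is a quasi-compact quasi-separated scheme and a proper morphism $Y'\to Y$ is an isomorphism over a quasi-compact open subset $X$, then it is dominated by the blowing up of an ideal of finite type which is trivial on $X$.
\end{quote}

\begin{dfn}
A smooth thickening is \emph{elementary} if it has the form $(D(g),\Spf C)\to(D(g),\Spf A)$ with $g\in A$, its conormal module is free, and $A\to C/K$ is surjective for some ideal of definition $K$ of $C$.
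\end{dfn}

\begin{lem}\label{reduce}
Let $v$ be a smooth thickening with $P$ affine. There are a blowing up $\widetilde P\to P$ as in lemma \ref{blow} and a finite covering of $\widetilde P$ by affine open subsets $\Spf A$, such that each $P'\times_P\Spf A\to\Spf A$ becomes an elementary thickening $\Spf C\to\Spf A$ after completing its source as in lemma \ref{comp}.

If $v$ is of flat type, one can arrange that $\Spf C\to\Spf A$ is of flat type with $P''$ affine.
\end{lem}

\begin{proof}
Let $Y$ and $Y'$ be the reduced closures of $U$ and $U'$. The proper morphism $Y'\to Y$ has a section over $U_{\red}$, with image $U'_{\red}$. This image is closed and dense in the inverse image of $U_{\red}$, so that $Y'\to Y$ is an isomorphism over $U_{\red}$. Lift the ideal given by (RG) to a finitely generated open ideal $J_1$ of $\cO(P)$. Write $U$ as a finite union of subsets $D(g_j)$ on which $\cN$ is free, and let $J_2$ be generated by the $g_j$ and an ideal of definition.

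Let $\widetilde P$ be the blowing up of $J_1J_2$. Locally on $\widetilde P$, the ideal $J_2$ is generated by one of its given generators $g$. The inverse image of $U$ is then $D(g)$, and $\cN$ is free on it. On the reduced closure $\widetilde Y$ of $U$ in $\widetilde P$, the ideal $J_1$ is invertible. We obtain a $P$-morphism $s\colon\widetilde Y\to P'$ which is inverse to $v$ on $U_{\red}$.

We now work near a point $y$ of $\widetilde P$. If $y\notin\widetilde Y$, the inverse image of $U$ is empty near $y$ and we take $C=0$. Otherwise, choose an affine open neighborhood $Q$ of $s(y)$ in $P'$, and an affine neighborhood $\Spf A$ of $y$, on which $g$ is defined, such that $s(\widetilde Y\cap\Spf A)\subset Q$. Write $Q\times_P\Spf A=\Spf A'$ and let $I'$ be an ideal of definition of $A'$.

The $A$-algebra $A'/I'$ has finitely many generators $z_i\in A'$. After subtracting elements of $A$, we may assume that they vanish on the graph of $s$. Let $K=I'+(z_i)_i$. Then $A\to A'/K$ is surjective, and the zero set $Z$ of $K$ contains the inverse image of $U'$. Being proper over $A$, the subset $Z$ is closed in $P'\times_P\Spf A$. The completion along $Z$ is $\Spf C$, where $C$ is the $K$-adic completion of $A'$. As $Z\to\Spf A$ is injective, the inverse image of $U'$ in $\Spf C$ is $D(g)$.

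For the last assertion, take for $Q$ the completion of an affine open subset of $P''$.
\end{proof}

\subsection{Structure of an elementary thickening}

\begin{prop}\label{key}
Let $(D(g),\Spf C)\to(D(g),\Spf A)$ be an elementary thickening whose conormal module has rank $n$. There are dilatations $A_1$ of $A$ and $C_1$ of $C$, with denominators powers of $g$, and a surjective adic $A$-homomorphism
\[
\rho\colon A_1[[\tau_1,\dots,\tau_n]]\longrightarrow C_1
\]
which is an isomorphism over $D(g)$. In particular, all the coefficients of any series in $\ker\rho$ belong to
\[
\mathfrak k:=\ker\big(A_1\to A_1\langle1/g\rangle\big).
\]
\end{prop}

\begin{proof}
Choose $t_1,\dots,t_n\in\cI_{X'}(U')$ giving a basis of $\cN$. After approximating them by elements of $C[1/g]$ and multiplying by a power of $g$, we may assume that they come from $gC$. They then vanish at every point of $\Spf C$, so they are topologically nilpotent. Lemma \ref{formal} gives
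\begin{equation}\label{overU}
C\langle1/g\rangle=A\langle1/g\rangle[[t]].
\end{equation}
Enlarge $K$ so that it contains the $t_j$ and the image of an ideal of definition $I$ of $A$. Let $z_1,\dots,z_\ell$ be any generators of $K$.

By \eqref{overU}, the ring $A[1/g]$ surjects onto $(C/(tC+K^2))[1/g]$. Hence there are $c\ge1$ and $a_i\in gA$ such that $g^cz_i\equiv a_i$ modulo $tC+K^2$. The image of $a_i$ in $C$ lies in $K$, so $a_i$ vanishes at the points of $D(g)$. Being a multiple of $g$, it vanishes at all points of $\Spf A$, and it is topologically nilpotent. We add the $a_i$ to $I$. We still have $IC\subset K$, and now
\begin{equation}\label{rel}
g^cz_i\in IC+tC+K^2\qquad(1\le i\le\ell).
\end{equation}

Write $I=(f_1,\dots,f_r)$. Let $A_1$ be the dilatation of $A$ defined by the $f_j/g^{2c}$. Let $C_1$ be the dilatation of $C$ defined by the fractions
\[
f_j/g^{2c},\qquad t_j/g^{2c},\qquad z_i/g^c,
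\]
and let $K_1\subset C_1$ be the ideal that they generate. Set $\rho(\tau_j)=t_j/g^{2c}$. Dividing \eqref{rel} by $g^{2c}$ in $C[1/g]$, we find
\[
K_1=(f/g^{2c},\,t/g^{2c})\,C_1+K_1^2 .
\]
By Nakayama's lemma, $K_1$ is generated by the image of the ideal of definition $(f/g^{2c},\tau)$. Since $A\to C/K\to C_1/K_1$ is surjective, so is $\rho$. It is an isomorphism over $D(g)$ by \eqref{overU}. Hence $\ker\rho$ maps to zero in $A_1\langle1/g\rangle[[\tau]]$.
\end{proof}

\begin{prop}\label{flat}
Assume moreover that the thickening is of flat type with $P''=\Spf A''$ affine. Then $\rho$ can be chosen so that $\ker\rho$ vanishes on a standard neighborhood in $\Spf A_1[[\tau]]$.
\end{prop}

\begin{proof}
We keep the notation of the previous proof. By density, we may choose the $t_j$ in $A''$. The inverse image $K''$ of $K$ in $A''$ is finitely generated, $C$ is the $K''$-adic completion of $A''$, and $A\to A''/K''$ is surjective. We may therefore choose the $z_i$ in $A''$ so that they generate the ideal $K''$ and topologically generate the $A$-algebra $A''$.

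Let $E$ be the $I$-adic completion of the polynomial ring $A[t,z]$, let $J$ be the kernel of $E\to A''$, and let $\mathfrak m=(I,t,z)E$. Then $C=\varprojlim E/(J+\mathfrak m^k)$. By \eqref{rel}, the ideal $J$ contains elements
\[
F_i=g^cz_i-\sum_j f_j\alpha_{ij}-\sum_j t_j\beta_{ij}-\sum_{j,k}z_jz_k\gamma_{ijk},\qquad\alpha_{ij},\beta_{ij},\gamma_{ijk}\in E .
\]

\emph{Step 1: there are $b\ge0$ and $h\in g^b+\mathfrak m$ such that $hJ\subset(F_1,\dots,F_\ell)$.}
Let $J_k$ be the kernel of $E/I^kE\to A''/I^kA''$. Flatness gives $J_{k+1}/I^kJ_{k+1}=J_k$, and $J_1$ is finitely generated. Hence $J=\varprojlim J_k$ is finitely generated and $J/IJ=J_1$ \cite[$0_{\mathrm I}$, 7.2.9]{EGA}.

Let $\mathfrak q\supset\mathfrak m$ be a prime not containing $g$, and $\kappa$ the residue field of $\mathfrak q\cap A$. Then $\mathfrak q$ is the origin of $\Spec\kappa[t,z]$. By flatness, $J\otimes_A\kappa$ is an ideal of $\kappa[t,z]$. By \eqref{overU}, the quotient has completed local ring $\kappa[[t]]$ at the origin. On the other hand, the local ring of $\kappa[t,z]/(F)$ at the origin is regular of dimension $n$, so it has no proper quotient of dimension $n$. The $F_i$ therefore generate $J\otimes_A\kappa$ at the origin, and $\mathfrak q$ is not in the support of the finite module $J/(F)$. It follows that a power of $g$ lies in $\mathrm{Ann}(J/(F))+\mathfrak m$.

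\emph{Step 2: solving $F=0$.}
Let $L=(f/g^{2c},\tau)$ be the ideal of definition of $A_1[[\tau]]$. For an $\ell$-tuple $\eta$ of elements of $L$, let $\psi_\eta\colon E\to A_1[[\tau]]$ be the continuous $A$-homomorphism $t\mapsto g^{2c}\tau$, $z\mapsto g^c\eta$. Then $\psi_\eta(F_i)=g^{2c}(\eta_i-\Theta_i(\eta))$, where
\[
\Theta_i(\eta)=\sum_j\frac{f_j}{g^{2c}}\psi_\eta(\alpha_{ij})+\sum_j\tau_j\psi_\eta(\beta_{ij})+\sum_{j,k}\eta_j\eta_k\psi_\eta(\gamma_{ijk})\in L .
\]
If $\eta\equiv\eta'$ modulo $L^k$, then $\Theta(\eta)\equiv\Theta(\eta')$ modulo $L^{k+1}$. Thus $\Theta$ has a fixed point. The corresponding homomorphism $\psi$ kills the $F_i$ and sends $\mathfrak m$ into $L$.

\emph{Step 3: conclusion.}
Let $\phi\colon A_1[[\tau]]\to B^+$ be a point of $N_m$ with $m>\max(b,2c)$. By \eqref{strict}, $\phi\psi(h)$ is invertible in $B$, so $\phi\psi$ kills $J$. Being $\mathfrak m$-adically continuous, it factors through $C$. It satisfies $|K|\le|g|^m\ne0$, so it extends to $\chi\colon C_1\to B^+$ by lemma \ref{dil}. The maps $\chi\rho$ and $\phi$ agree on $A$ and on the $g^{2c}\tau_j$. As they are continuous and $g$ is invertible in $B$, they are equal. Hence $\phi(\ker\rho)=0$.
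\end{proof}

\subsection{Noetherian modifications}

\begin{lem}\label{krull}
If $A$ is a noetherian adic ring and $g\in A$, the kernel of $A\to A\langle1/g\rangle$ vanishes on a standard neighborhood of $D(g)$.
\end{lem}

\begin{proof}
By Krull's intersection theorem, the kernel of $A[1/g]\to A\langle1/g\rangle$ is killed by an element of $1+IA[1/g]$. Our kernel is therefore killed by an element of $g^b+I$ for some $b$. Such an element is invertible on $N_{b+1}$.
\end{proof}

\begin{thm}\label{modif}
A modification of noetherian pairs is a $\dagger$-isomorphism.
\end{thm}

\begin{proof}
A modification is a smooth thickening with zero conormal module. By lemmas \ref{glue}, \ref{comp}, \ref{blow} and \ref{reduce}, we may assume that it is elementary. By lemma \ref{dil} and proposition \ref{key}, we may replace it by the adic surjection $\rho\colon A_1\to C_1$. Now $N_m(\Spf C_1)$ is the zero locus of $\ker\rho$ in $N_m(\Spf A_1)$, and we conclude with lemma \ref{krull}.
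\end{proof}

\section{The identity principle}

The ideal $\mathfrak k$ of proposition \ref{key} vanishes on the naive tube. We isolate here the property of an adic space that makes it vanish near the whole tube.

\begin{dfn}\label{IP}
An adic space $V$ satisfies the \emph{identity principle} if, for all open subsets $O'\subset O$ of $V$ and every $x\in O$ with $[x]\in O'$, the kernel of $\cO(O)\to\cO(O')$ vanishes on some neighborhood of $x$.
\end{dfn}

One neighborhood must work for the whole kernel. To check the condition at $x$, we may shrink $O$ around $x$ and $O'$ around $[x]$.

\begin{prop}\label{noethIP}
If $V$ is locally of the form $\Spa(B,B^+)$, where $B$ is a strongly noetherian Tate ring or is finitely generated over a noetherian ring of definition, then $V$ satisfies the identity principle.
\end{prop}

\begin{proof}
We may assume that $O=\Spa(B,B^+)$ is of this form and that $O'$ is rational in $O$, with ring $B'$. Then $B$ is noetherian and $B\to B'$ is flat. In the first case this is in \cite[\S2]{Hub}, and in the second case it follows from the flatness of completion for noetherian rings. Let $\mathfrak b$ be the kernel and $\mathfrak p$ the support of $x$. Since $\mathfrak p$ is also the support of $[x]$, it lies under a prime of $B'$. From $\mathfrak b\otimes_BB'=0$ we deduce $\mathfrak b_{\mathfrak p}=0$. So $\mathfrak b$ is killed by some $h\notin\mathfrak p$, and it vanishes on $\{|h|\ne0\}$.
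\end{proof}

\begin{xmp}\label{perf}
Let $A=\prod_{i\ge1}\cO_{\mathbb C_p}$ with the $p$-adic topology. The ring $A[1/p]$ of bounded sequences is perfectoid, so that $V=\Spa(A[1/p],A)$ is an affinoid perfectoid space. Set
\[
g=(p^{1/i})_{i\ge1},\qquad f=(p^i)_{i\ge1},\qquad U=D(g)\subset P=\Spf A .
\]
For every $k$ we have $g^{k^2}f\in p^kA$. Hence $f$ is zero in $A\langle1/g\rangle$, and it vanishes on the naive tube.

Suppose that $f$ vanishes on an open subset $\Omega$ containing $\tube UV$. The complement of the tube is the increasing union of the open subsets $\{|g^k|\le|p|\}$. By quasi-compactness, $V=\Omega\cup\{|g^k|\le|p|\}$ for some $k$. But for $i>k$, the point given by the $i$th projection belongs to neither subset. So there is a point $x$ of the tube near which $f$ does not vanish, and the identity principle fails.

Now let $P'=\Spf(A/fA)$. The finitely presented closed immersion $P'\to P$ is an isomorphism over $U$, hence a smooth thickening. The morphism $P'_V\to V$ has no section near $x$. A strict neighborhood in a polydisc has one, namely the zero section. Thus $P'\to P$ is \emph{not} a local fibration over $V$.
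\end{xmp}

\section{Ample pairs}

We now construct global overconvergent functions. In this section, pairs are noetherian and $U$ is dense in $P$. We write $X=U_{\red}$ and $Y=P_{\red}$, and $\cI$ is the ideal of $Y$.

\subsection{Lifting a blowing up}

Let $\cJ_Y\subset\cO_Y$ be a coherent ideal which is trivial on $X$, and $\cJ$ its inverse image in $\cO_P$. Blow up $\cJ$ and complete along the closure of $U$. We call the result the \emph{modification attached to $\cJ_Y$}. Its reduction is the strict transform of $Y$, that is, the blowing up of $\cJ_Y$. Since completion is flat, $\cJ$ generates an invertible ideal on it.

\begin{dfn}
The pair $(U,P)$ is \emph{ample} if $Y$ is proper over a noetherian ring $\Lambda$ and we are given an invertible ideal $\cG$, with zero set $P\setminus U$, such that $\cL=\cG^{-1}$ is ample on $Y$. We then consider the ring
\[
R(P):=\varinjlim_b\Gamma(P,\cL^b).
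\]
\end{dfn}

For an ample pair, let $P[m]$ be the modification attached to $\cG^m\cO_Y$. Locally $\cG=(g)$, and $g$ is not a zero divisor in $A/I$. So the quotient of $A[I/g^m]$ by the ideal generated by $I/g^m$ is $A/I$, and $P[m]$ is locally the dilatation defined by the $f_i/g^m$. It is thus an ample pair with the same reduction $Y$, and the ideal of $Y$ in $P[m]$ is generated by $\cI\cL^m$. In particular:
\begin{equation}\label{nilp}
\text{\parbox{0.8\textwidth}{a global section of $\cL^m$ whose restriction to $X$ is zero becomes a topologically nilpotent function on $P[m]$.}}
\end{equation}

\subsection{Density of overconvergent functions}

\begin{prop}\label{dense}
Assume that $X$ is affine and that $Y$ is proper over a noetherian ring $\Lambda$. Then $(U,P)$ has an ample modification $(U,P_1)$ such that $R(P_1)$ has dense image in $\cO(U)$.
\end{prop}

\begin{proof}
We first make the pair ample. Embed $X$ as a closed subscheme of an affine space over $\Lambda$. Let $Y_0$ be its reduced projective closure and $H$ the divisor at infinity. Applying (RG) to the closure of $X$ in $Y\times_\Lambda Y_0$, we get a blowing up $Y_1\to Y$, centered outside $X$, that dominates $Y_0$. Applying it again, we get a blowing up $Y_2\to Y_0$, centered outside $X$ and with exceptional divisor $E$, that dominates $Y_1$. By the universal property, $Y_2$ is also the blowing up of $Y_1$ along the inverse image of the center.

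The support of $E$ is contained in that of the pullback of $H$. Hence, for large $k$, the divisor $D=kH-E$ on $Y_2$ is ample and effective, with support $Y_2\setminus X$. We replace $P$ successively by the modifications attached to $Y_1\to Y$, to $Y_2\to Y_1$ and to $\cO_{Y_2}(-D)$. The pair is now ample.

Choose $m$ such that $\cI/\cI^2\otimes\cL^m$ is generated by global sections. Let $P_1=P[m]$ and let $\cK$ be the ideal of $Y$ in $P_1$. Then $\cK/\cK^2$ is a quotient of $\cI/\cI^2\otimes\cL^m$. The algebra $\bigoplus_k\cK^k/\cK^{k+1}$ is therefore a quotient of a polynomial algebra $\cO_Y[T_1,\dots,T_q]$. We view it as a coherent sheaf on $Y\times\mathbb A^q$, which is proper over $\Lambda[T_1,\dots,T_q]$. Serre's vanishing theorem gives $b_0$ such that
\[
H^1(Y,\cK^k/\cK^{k+1}\otimes\cL^b)=0\qquad\text{for all }k\ge0\text{ and }b\ge b_0 .
\]
For such $b$, the maps $\Gamma(P_1,\cL^b)\to\Gamma(P_1,\cL^b/\cK^k\cL^b)$ are thus all surjective. Finally, any section of $\cO_{P_1}/\cK^k$ on $U$ extends to a global section of $\cL^b/\cK^k\cL^b$ for large $b$.
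\end{proof}

\begin{cor}\label{idem}
Under the same hypotheses, every idempotent matrix $\bar e$ over $\cO(X)$ lifts to an idempotent matrix $e$ over $R(P_1)$, for some ample modification $P_1$.
\end{cor}

\begin{proof}
By the proposition, $\bar e$ lifts to a matrix $e_0$ over some $R(P_1)$. By \eqref{nilp}, after replacing $P_1$ by some $P_1[m]$, the entries of $\epsilon=e_0^2-e_0$ are topologically nilpotent functions. Let $\varphi\in Z\,\mathbb Z[[Z]]$ be the solution of $\varphi-\varphi^2=Z/(1+4Z)$, and set $e=e_0+(1-2e_0)\varphi(\epsilon)$. Since $(1-2e_0)^2=1+4\epsilon$, we have
\[
e^2-e=\epsilon-(1+4\epsilon)\big(\varphi(\epsilon)-\varphi(\epsilon)^2\big)=0.\qedhere
\]
\end{proof}

\section{The strong fibration theorem}

We prove in turn the local theorem, its converses and the global theorem.

\subsection{The local theorem}

Together with proposition \ref{noethIP}, the next statement is theorem \ref{A}.

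\begin{thm}\label{local}
Let $v\colon(U',P')\to(U,P)$ be a smooth thickening and $V\to P^{\ad}$ an adic space. Assume that $P$ is noetherian, or that $V$ satisfies the identity principle, or that $v$ is of flat type. Then $v$ is a local fibration over $V$.
\end{thm}

\begin{proof}
Let $x\in\tube UV$. We may shrink $V$ around $x$, so we may assume that $P$ is affine and apply lemma \ref{reduce}. The point $x$ lies over every standard neighborhood. By lemma \ref{blow}, after shrinking, $V$ maps to one of the open subsets $\Spf A$ of $\widetilde P$, and replacing $P$ by $\Spf A$ changes neither $P'_V$ nor $\mathbb D^{n-}_V$. Proposition \ref{key} then gives morphisms over $P$
\[
P'\longleftarrow\Spf C\longleftarrow\Spf C_1\hookrightarrow\Spf A_1[[\tau]]\longrightarrow\mathbb A^{n-}_P .
\]
Apart from the closed immersion, they are $\dagger$-isomorphisms by lemmas \ref{comp} and \ref{dil}. For the last one, note that $A_1[[\tau]]$ is a dilatation of the polynomial ring $A[\tau]$, with exponent $0$ for the $\tau_j$.

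Let $m$ be large, $W'=N_m(\Spf C_1)$ and $W=N_m(\Spf A_1[[\tau]])$. By lemma \ref{glue}, the pullbacks $W'_V$ and $W_V$ are strict neighborhoods in $P'_V$ and $\mathbb D^{n-}_V$. On both of them, the tube consists of the points $y$ such that $|g|=1$ at $[y]$. Moreover, $W'$ is the zero locus of $\ker\rho$ in $W$. It remains to see that $\ker\rho$ vanishes on $W_V$, for large $m$ and after shrinking $V$.

If $v$ is of flat type, this is proposition \ref{flat}. In the other two cases, we shrink $V$ so that it lifts to $(\Spf A_1)^{\ad}$. By the uniqueness in lemma \ref{dil}, this lifting is compatible with the projection of $W$. By continuity, a series in $A_1[[\tau]]$ vanishes wherever all its coefficients do. So it is enough that $\mathfrak k$ vanish near $x$. If $P$ is noetherian, this follows from lemma \ref{krull} applied to $A_1$. If $V$ satisfies the identity principle, it follows from the vanishing of $\mathfrak k$ on the naive tube, which is an open neighborhood of $[x]$.
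\end{proof}

\subsection{Converses}

Theorem \ref{B} follows from theorem \ref{local}, example \ref{perf} and the next two propositions.

\begin{prop}
Let $V$ be an analytic space. Assume that every modification of any pair $(U,P)$ is a local fibration over every open subspace of $V$ endowed with a morphism to $P^{\ad}$. Then $V$ satisfies the identity principle.
\end{prop}

\begin{proof}
Let $x$, $O$ and $O'$ be as in definition \ref{IP}. We may assume that $O=\Spa(B,B^+)$ with $B$ a Tate ring, and that $O'=\{|a_i|\le|b|\ne0\}$ is rational. We have $b(x)\ne0$. After shrinking $O$ around $x$, we may assume that $b$ is invertible and that, for each $i$, either $a_i/b\in B^+$, or $a_i$ is invertible and $b/a_i\in B^+$. Let $g\in B^+$ be the product of the $b/a_i$ of the second kind. Then $O'=\{|g|=1\}$.

Let $A\subset B^+$ be a ring of definition containing $g$. Then $A\langle1/g\rangle$ is an open subring of $\cO(O')$. Since $B$ is Tate, the kernel of $B\to\cO(O')$ is generated by the closed ideal $\mathfrak k=\ker(A\to A\langle1/g\rangle)$. The closed immersion $\Spf(A/\mathfrak k)\to\Spf A$ is a modification of $(D(g),\Spf A)$, and $x$ belongs to the tube of $D(g)$. By hypothesis, its pullback to $O$ has a section near $x$. This means that $\mathfrak k$ vanishes near $x$.
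\end{proof}

\begin{prop}
Let $v\colon(U',P')\to(U,P)$ be a morphism of noetherian pairs with $v_{\red}$ of finite type, $U'$ dense in $P'$ and $U'_{\red}\simeq U_{\red}$. If $v$ is a local fibration over every analytic space of noetherian type, then it is a smooth thickening.
\end{prop}

\begin{proof}
We only use affinoid spaces $V$ such that $V\to P^{\ad}$ has bounded image on functions, $\tube UV=V$, and some point of $V$ has no other neighborhood than $V$. For an affinoid $T$ over $V$, let $S(T)$ be the set of $V$-morphisms $T\to P'_V$ such that $\tube{U'}T=T$. The hypothesis gives a bijection, natural in $T$,
\begin{equation}\label{points}
S(T)\simeq(\cO(T)^{\circ\circ})^n ,
\end{equation}
where the right hand side is the set of $n$-tuples of topologically nilpotent functions.

\emph{Properness.} We use the valuative criterion in the form of \cite[Tag 0894]{St}: it is enough to test valuation rings whose generic point maps to a given dense open subset of the source. So let $R$ be a valuation ring with fraction field $F$, and let $\Spec R\to P_{\red}$ send the generic point into $U$. We must show that there is exactly one lifting to $P'_{\red}$ that sends the generic point into $U'$.

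Take $V=\Spa(F((\pi)),R+\pi F[[\pi]])$. An element of $S(V)$ factors through an affine open subset $\Spf A'$ of $P'$, and the composite $A'\to R+\pi F[[\pi]]\to R$ is a lifting. Conversely, two liftings give two elements of $S(V)$ with the same restriction to $T=\Spa(F((\pi)),F[[\pi]])$. By \eqref{points}, the map $S(V)\to S(T)$ is injective, so the liftings are equal.

\emph{Smoothness.} We may assume that $U=\Spf A$ and $U'=\Spf A'$. Let $R$ be a discrete artinian local $A$-algebra, $\mathfrak a\subset R$ an ideal of square zero, and $A'\to R/\mathfrak a$ a continuous $A$-homomorphism. Take $V=\Spa(R((\pi)),R((\pi))^\circ)$ and let $T$ be defined by $\mathfrak a$. By \eqref{points}, the map $S(V)\to S(T)$ is surjective. We obtain a continuous $A$-homomorphism $A'\to R+\mathfrak a((\pi))$ lifting the given one. As $\mathfrak a^2=0$, the constant term is a ring homomorphism $R+\mathfrak a((\pi))\to R$. Thus $A\to A'$ has the lifting property for artinian local rings.

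Let $y\in U$ and lift a basis of $\cN\otimes\kappa(y)$ to functions $t_j$ vanishing on $U'_{\red}$. After shrinking $U$ around $y$, the map $\phi\colon A[[t]]\to A'$ is adic and surjective. On the completed local rings at $y$, the lifting property gives, as in lemma \ref{formal}, a map $\psi$ such that $\psi\phi$ is surjective, hence bijective. So $\phi$ is an isomorphism on these rings. Its kernel is finitely generated, so it is zero near $y$, and $U'$ is locally isomorphic to some $\mathbb A^{n-}_U$.
\end{proof}

\subsection{The global theorem}

Let $(U,P)$ be a noetherian pair such that $X=U_{\red}$ is affine and its reduced closure is proper over a noetherian ring. Let $\overline M$ be a finite projective $\cO(X)$-module. There is an idempotent matrix $\bar e$ of some size $\ell$ such that $\overline M$ is presented by a column of generators $\nu=(\nu_1,\dots,\nu_\ell)$ and the relations $\bar e\nu=\nu$. After completing along the closure of $U$, corollary \ref{idem} lifts $\bar e$ to an idempotent $e$ over $R(P_1)$, for an ample modification $P_1$ of $P$. Its entries lie in some $\Gamma(P_1,\cL^b)$. The \emph{ball bundle}
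\[
\mathbb B(e)\subset\mathbb A^{\ell-}_{P_1}
\]
is the zero locus of the entries of $(1-e)t$, seen as sections of $\cL^b$.

Over $U$, it is given by the completed symmetric algebra of the finite projective $\cO(U)$-module $M$ with generators $t$ and relations $et=t$. Hence $\mathbb B(e)\to P$ is a smooth thickening with conormal module $\overline M$. By theorem \ref{modif}, $e$ is a matrix of functions on a standard neighborhood in $P^{\ad}$, and $\mathbb B(e)^\dagger$ is the part of $(\mathbb A^{\ell-}_P)^\dagger$ where $et=t$. In other words, it is the open unit ball of the vector bundle $\mathrm{im}(e)$. If $\overline M$ is free of rank $n$, we take $e=1$ and $\mathbb B(e)^\dagger=(\mathbb A^{n-}_P)^\dagger$.

Theorem \ref{C} consists of the following theorem and its corollary.

\begin{thm}[Global strong fibration theorem]\label{global}
If $(U',P')\to(U,P)$ is a smooth thickening with conormal module $\overline M$, there is an isomorphism $P'^\dagger\simeq\mathbb B(e)^\dagger$ over $P^\dagger$. Consequently, for every adic space $V\to P^{\ad}$, there is a $V$-isomorphism, preserving the tubes, between a strict neighborhood in $P'_V$ and a strict neighborhood in $\mathbb B(e)_V$.
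\end{thm}

\begin{proof}
Complete $P'\times_PP_1$ along the closure of $U'$ and apply proposition \ref{dense}. We obtain an ample modification $P'_1$ of $P'$, lying over $P_1$, such that $R(P'_1)$ is dense in $\cO(U')$. There is thus a column $s=(s_1,\dots,s_\ell)$ over $R(P'_1)$ whose restriction to $X'$ is zero and whose class in the conormal module is $\nu$.

Let $\cG$ and $\cG'$ be the invertible ideals of $P_1$ and $P'_1$, and $\cI'$ the largest ideal of definition of $P'_1$. For some $a$, we have $\cG'^a\subset\cG\cO_{P'_1}+\cI'$. In terms of local generators, this reads $gh=g'^a(1-i/g'^a)$ with $i\in\cI'$. The last factor is a unit on $P'_1[a]$, so that $g$ divides $g'^a$ there. Hence $R(P_1)$ maps to $R(P'_1[a])$, and we can form the column $es$ over this ring.

The column $es$ is fixed by $e$, its restriction to $X'$ is zero, and its class in the conormal module is $\bar e\nu=\nu$. By \eqref{nilp}, its entries are topologically nilpotent functions on $P'_2=P'_1[a][m]$ for large $m$. They define a $P_1$-morphism
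\[
w\colon P'_2\longrightarrow\mathbb B(e).
\]
By lemma \ref{formal}, $w$ identifies $U'$ with the part of $\mathbb B(e)$ over $U$. It is proper because both sides are proper over $P_1$. Thus $w$ and $P'_2\to P'$ are modifications, and theorem \ref{modif} gives
\[
P'^\dagger\simeq(P'_2)^\dagger\simeq\mathbb B(e)^\dagger .
\]
The last assertion follows from lemma \ref{glue} by pullback to $V$. The tubes correspond because $U'$, being dense in $P'_2$, is the full inverse image of $U$.
\end{proof}

\begin{cor}
The germs of two smooth thickenings of $(U,P)$ are isomorphic over $P^\dagger$ if and only if their conormal modules are isomorphic. Every vector bundle on $X$ is the conormal module of a smooth thickening, and every germ has a section over $P^\dagger$.
\end{cor}

\begin{proof}
It only remains to see that the germ determines the conormal module. By lemma \ref{comp}, we may assume that $U'$ is dense in $P'$, so that $U'=v^{-1}(U)$. The pullback of $P'^\dagger$ to $U^{\ad}$ is then $U'^{\ad}$. By full faithfulness, it determines $U'$ over $U$.
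\end{proof}

\begin{xmp}\label{noglobal}
If either condition on $X$ is dropped, there need not even be a global section. Let $Y$ be a reduced separated noetherian scheme and $X$ a dense open subset. Set $P=\mathbb A^{1-}_Y$, with coordinate $\pi$, and $V=\{|\pi|\ne0\}\subset P^{\ad}$. Over an affine open subset $\Spec R$ of $Y$, the functions on $V$ form the ring $R((\pi))$.

Let $\xi=\sum_{j\ge1}\pi^j\xi_j$, where the $\xi_j$ are $1$-cocycles, for a finite affine covering of $Y$, with values in a vector bundle $\mathcal E$. Translation by $\xi$ glues the completions of $\mathcal E\times_YP$ along the zero section into a smooth thickening $P'\to P$. A section of $P'_V\to V$ over an open subset makes $\xi$ a coboundary there.

\begin{enumerate}
\item Let $X$ be \emph{any} reduced non-affine quasi-projective scheme over a noetherian ring, and $Y$ a projective compactification whose boundary supports an effective Cartier divisor. By Jouanolou's trick \cite{Jou}, there is a torsor on $Y$ under a vector bundle, with cocycle $\xi_1$, whose total space is affine. Its restriction to $X$ still has an affine total space, so it has no section. Take $\xi=\pi\xi_1$. A section of $P'_V$ over the naive tube of $X$ would make $\xi_1$ a coboundary on $X$, by taking the coefficient of $\pi$. So there is none.

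\item Let $Y$ be the punctured plane $D(x)\cup D(y)$ over a field, $X=D(x)$, $\mathcal E=\cO_Y$ and $\xi=\sum_j\pi^jx^{-j^2}y^{-1}$. Here $X$ is affine. A strict neighborhood in $V$ contains $\{|x|=1\}$ and, for some $m$, the subset $\{|y|=1,\ |\pi|\le|x|^m\}$. A function on the first subset involves no negative power of $y$. For a function on the second one, the coefficient of $\pi^j$ has a pole of order $O(j)$ along $x=0$. Hence $\xi$ is not a difference of two such functions, and there is no section on any strict neighborhood.
\end{enumerate}
\end{xmp}

\end{document}
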